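\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Q}{\mathcal{Q}}

\title{Rare-Event Simulation for Regularly Varying L\'evy Processes\\
with Vanishing Relative Error and Bounded Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the probability that a centered L\'evy process with regularly varying upward jumps reaches level $na$ by time $n$ without an upward jump of size $nb$ or more. Wang and Rhee estimated this probability without bias and with bounded relative error, under conditions on the small jumps and on the continuity of the law of the process. When increments cannot be sampled, their algorithm may have infinite expected running time. We construct an unbiased estimator whose relative error tends to zero and whose expected running time is bounded uniformly in $n$. It uses only the generating triplet and needs no condition on the small jumps, the continuity of the law, or the left tail beyond a finite mean. The main tool is an approximation of infinitely divisible laws by Poisson counts on adaptively chosen ranges of jump sizes, together with a concentration bound valid for every L\'evy measure. The same tool estimates the barrier-crossing probabilities of an arbitrary L\'evy process without bias, with finite variance and finite expected cost.
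\end{abstract}

\section{Introduction}

The subject of this paper is Monte Carlo estimation of $\P(A_n)$ for large $n$, where $X$ is a centered real L\'evy process with L\'evy measure $\nu$, the constants $a,b$ are positive, and
\begin{equation}\label{eq:An}
A_n=\Big\{\sup_{t\le n}X(t)\ge na,\ \ \sup_{0<t\le n}\big(X(t)-X(t-)\big)<nb\Big\}.
\end{equation}
Events of this form model ruin in the presence of reinsurance. Three features shape the problem.
\begin{itemize}
\item The tail $\nu[x,\infty)$ is regularly varying with index $-\alpha<-1$. The event is then typically caused by $l^*=\lceil a/b\rceil$ jumps of order $n$, and its probability decays polynomially \cite{RBZ}.
\item Only the generating triplet of $X$ is available. We do not assume that the supremum, or even an increment, can be sampled.
\item The indicator of $A_n$ is discontinuous. An approximation of $X$ is useful only if the supremum is unlikely to lie within the approximation error of the barrier.
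\end{itemize}

The closest earlier work is that of Wang and Rhee \cite{WR}. They extend the importance sampling scheme of Chen, Blanchet, Rhee and Zwart \cite{CBRZ} by combining it with the stick-breaking approximation \cite{GMU}, the Gaussian approximation of small jumps \cite{AR} and randomized debiasing \cite{McL,RG}. Their Theorems 3.2 and 3.3 give unbiased estimators with bounded relative error. They assume that $a/b\notin\mathbb Z$, that $X$ has infinite activity and Blumenthal--Getoor index $\beta<2$, that the left tail of $\nu$ is absent or regularly varying, and that
\begin{equation}\label{eq:lip}
\P\big(X^{<z}(t)\in[x,x+\delta]\big)\le \frac{C\delta}{t^\lambda\wedge1}
\qquad\text{for all } z\ge z_0,\ t>0,\ x\in\mathbb R,\ \delta>0.
\end{equation}
Here $X^{<z}$ is $X$ without its jumps of size at least $z$. Condition \eqref{eq:lip} fails, for example, if there is no Gaussian part and the L\'evy density is of order $1/|y|$ near the origin, as for gamma and variance gamma processes.

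The first difficulty is the running time. Given an exact sampler for $X^{<z}(t)$, the cost in \cite[Remark 3]{WR} is $O(n\log n)$, or $O(\log n)$ if that sampler has bounded cost. Without such a sampler the expected cost may be infinite, an issue left unresolved in \cite[Remark 4]{WR}. The obstacle is not specific to rare events. Exact methods for suprema and first passage treat special families \cite{Chi,GMUexact}, and transform methods \cite{BL} work from the characteristic exponent. For general L\'evy measures, Gonz\'alez C\'azares and Mijatovi\'c \cite{SBG} analyze a multilevel estimator for a wide class of payoffs. For barrier payoffs their bounds need regularity of the law, and the cost of accuracy $\varepsilon$ exceeds the order $\varepsilon^{-2}$ once $\beta>1/2$. An implementable coupling of small jumps with Brownian motion, based on reordering increments, is given in \cite{FGI}.

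The second difficulty is the variance. Very efficient estimators are known for events caused by one large jump of a random walk. In particular, vanishing relative error is attained in \cite{MJB}; see also the conditional Monte Carlo method of \cite{AK}. For the multiple-jump events \eqref{eq:An}, the guarantee in \cite{CBRZ,WR} is bounded relative error.

Our main result, Theorem~\ref{thm:main}, improves the theorems of \cite{WR} in three ways.
\begin{enumerate}[$(i)$]
\item The expected running time is bounded uniformly in $n$, without a sampler for the increments.
\item The relative error tends to zero.
\item Condition \eqref{eq:lip} and the conditions on the activity, on $\beta$ and on the left tail are all removed.
\end{enumerate}
In addition, Theorem~\ref{thm:barrier} shows that the barrier probabilities of \emph{every} L\'evy process can be estimated at cost $O(\varepsilon^{-2})$. We do retain the condition $a/b\notin\mathbb Z$. Our results are theoretical: the constants are not optimized, and we report no numerical experiments.

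The key point is that a L\'evy measure which is expensive to approximate must produce a spread-out law. We group the jumps by size and sample one Poisson count per group, always subdividing the group with the widest range. If many subdivisions leave a large error, there are many well-separated jump sizes, and Kesten's inequality \cite{Kes} bounds the concentration of their sum. As a result, after about $2^k$ operations the barrier event remains undecided with probability about $2^{-3k/4}$, whatever the L\'evy measure (Theorem~\ref{thm:conc} and Proposition~\ref{prop:verdict}). Any exponent above $1/2$ in place of $3/4$ would do, because we spend further effort mainly on undecided samples.

Several ingredients come from elsewhere. The use of sticks, large-jump decompositions and debiasing for \eqref{eq:An} follows \cite{WR}, and treating dominant and residual events separately follows \cite{MJB}. Refining samples near a threshold is the idea of \cite{EHM,HST}. Rounding jumps to a grid appears in \cite{MP}, and successive binomial splitting of counts goes back at least to \cite{KMT}. That distinct summands improve concentration bounds is the phenomenon of \cite{SS,Hal}. To our knowledge, the splitting rule, its uniform concentration bound and the resulting complexity theorems are new.

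Section~\ref{sec:prelim} fixes the cost model and recalls the results we quote. Section~\ref{sec:algo} constructs the estimator and states the main theorem. Section~\ref{sec:conc} proves the concentration bound that replaces \eqref{eq:lip}, and Section~\ref{sec:proofs} contains the remaining proofs. Appendix~\ref{sec:app} treats arbitrary L\'evy processes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Cost Model}

We write $x^+=x\vee0$, $\|\cdot\|_p$ for the $L^p(\P)$ norm, and $|I|$ for the length of an interval. The letters $C,c$ denote positive constants that may change from line to line. The \emph{quantile function} of a L\'evy measure $\mu$ is $q_+(u)=\inf\{y>0:\mu[y,\infty)<u\}$, $u>0$. It is nonincreasing, and
\begin{equation}\label{eq:quantile}
q_+(u)\ge y\iff u\le\mu[y,\infty)\qquad(y>0).
\end{equation}
We write $q_-$ for the quantile function of the reflection of $\mu$. By \eqref{eq:quantile}, $q_+$ maps a unit-rate Poisson process on $(0,\infty)$ to a Poisson process with intensity $\mu|_{(0,\infty)}$, after zeros are discarded \cite{FK}.

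We work in the real-number model of \cite{Dev}. Unit cost is charged for arithmetic, comparisons, $\lfloor\cdot\rfloor$, $\exp$, $\log$, $\log\Gamma$, and a uniform draw. Normal, Poisson and binomial variables can then be generated in expected time bounded uniformly in their parameters \cite[Chapters IX and X]{Dev}. The drift and the Gaussian coefficient are given. The L\'evy measure is accessed through unit-cost queries to
\begin{equation}\label{eq:queries}
q_\pm(u)\qquad\text{and}\qquad\int_Iy^p\,\nu(dy),\quad I\text{ an interval},\ p\in\{0,1,2\},
\end{equation}
the latter only when the integral converges absolutely. These are the quantities used in \cite[Sections 3.4 and 3.6]{WR}: tail masses, their inverses, compensators and small-jump variances. They give the same quantities for rescalings of $\nu$ and for its restrictions to intervals. After a correction for atoms at the endpoints, they also give $\int_u^vq_\pm$ and $\int_u^vq_\pm^2$.

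The \emph{cost} of a computation is its number of operations, where each call to a randomized subroutine is charged its expected running time given its input. Expected cost thus equals expected running time.

\begin{definition}
Estimators $(L_n)_{n\ge1}$ are \emph{unbiased with vanishing relative error} for $(A_n)_{n\ge1}$ if $\E L_n=\P(A_n)$ for all $n$ and $\operatorname{Var}(L_n)=o(\P(A_n)^2)$.
\end{definition}
\noindent This is stronger than the strong efficiency of \cite{WR}, which asks for $\E L_n^2=O(\P(A_n)^2)$.

\subsection{Stick-Breaking Representation}\label{sec:sticks}

Let $\bar\ell_0=1$, let the ratios $\bar\ell_i/\bar\ell_{i-1}$ be iid uniform on $(0,1)$, and put $\ell_i=\bar\ell_{i-1}-\bar\ell_i$. Then $\E\bar\ell_i=2^{-i}$ and $\E\sqrt{\ell_i}=(2/3)^i$. Given these sticks and a L\'evy process $\Xi$, let $\xi_1,\xi_2,\ldots$ be independent, with $\xi_i$ distributed as $\Xi(\ell_i)$.

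\begin{result}[{\cite{PU}; in this generality, \cite[Theorem 1]{GM}}]\label{res:sb}
For every L\'evy process $\Xi$, the variables $\sup_{t\le1}\Xi(t)$ and $\sum_{i\ge1}\xi_i^+$ have the same law.
\end{result}

We add large jumps as follows. Let $(z_1,\ldots,z_r)$ be an independent random list of real numbers, called \emph{marks}. Let $u_1,u_2,\ldots$ be independent uniforms on $(0,1)$, and put mark $h$ on stick $i$ if $u_h\in(\bar\ell_i,\bar\ell_{i-1}]$. With $s_i$ the sum of the marks on stick $i$, define
\begin{equation}\label{eq:M}
M=\sum_{i\ge1}(\xi_i+s_i)^+ .
\end{equation}
Suppose that $r$ is Poisson and the marks are iid. Given the sticks, the $s_i$ are then independent and distributed as $J(\ell_i)$, where $J$ is the corresponding compound Poisson process, independent of $\Xi$. Result~\ref{res:sb} shows that in this case
\begin{equation}\label{eq:Mlaw}
M\overset{d}{=}\sup_{t\le1}\big(\Xi(t)+J(t)\big).
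\end{equation}

\subsection{Concentration Functions}

For $e>0$ let $\Q(\xi;e)=\sup_y\P(y\le\xi\le y+e)$, and set $\Q(\xi;0)=0$. With this convention $\Q$ is subadditive in $e$, and it bounds the probability of any half-open interval of length $e\ge0$. Adding an independent variable to $\xi$ does not increase it. The constants in the next two results are absolute.

\begin{result}[{Le Cam, Esseen; see \cite[Theorem 2.13]{KS}}]\label{res:esseen}
If $\xi$ is infinitely divisible with Gaussian variance $\varsigma^2$ and L\'evy measure $\mu$, then for $e>0$,
\[
\Q(\xi;e)\le C\Big(\frac{\varsigma^2}{e^2}+\int\Big(1\wedge\frac{y^2}{e^2}\Big)\mu(dy)\Big)^{-1/2}.
\]
\end{result}

\begin{result}[Kesten \cite{Kes}; see also \cite{MR}]\label{res:kesten}
If $\vartheta_1,\ldots,\vartheta_m$ are iid, $e>0$ and $\Q(\vartheta_1;e)\le1/2$, then
$\Q(\vartheta_1+\cdots+\vartheta_m;e)\le C\,\Q(\vartheta_1;e)/\sqrt m$.
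\end{result}

\section{Algorithm}\label{sec:algo}

Let $X$ have Gaussian coefficient $\sigma\ge0$ and L\'evy measure $\nu$. We make only the following assumptions.

\begin{assumption}\label{as:rv}
$\E|X(1)|<\infty$, $\E X(1)=0$, and for some $\alpha>1$ we have $\nu[tx,\infty)/\nu[x,\infty)\to t^{-\alpha}$ as $x\to\infty$, for every $t>0$.
\end{assumption}

\begin{assumption}\label{as:ab}
$a,b>0$ and $a/b\notin\mathbb Z$.
\end{assumption}

Section~\ref{sec:reduce} reduces the problem to estimating $\P(M\ge1)$ for $M$ as in \eqref{eq:M}. Section~\ref{sec:Z} turns a sequence of fallible verdicts on this event into an unbiased estimator. Sections~\ref{sec:incr} and~\ref{sec:verdict} construct the verdicts, and Section~\ref{sec:main} assembles the parts.

\subsection{Decomposition by the Number of Large Jumps}\label{sec:reduce}

Put
\begin{equation}\label{eq:params}
l^*=\lceil a/b\rceil,\qquad\Delta=a-(l^*-1)b,\qquad\kappa=\frac{(\alpha\wedge2)-1}{2},\qquad
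\bar\gamma=\frac{\kappa\Delta}{44(1+\alpha l^*)},
\end{equation}
and fix $\gamma\in(0,\bar\gamma]$. Since $0<\Delta\le b$, we have $\gamma<b$. Let $X^{<n\gamma}$ be $X$ with its jumps of size at least $n\gamma$ removed, and define
\[
\Xi_n(t)=\frac{X^{<n\gamma}(nt)}{na},\qquad\lambda_n=n\nu[n\gamma,nb).
\]
Let $V_1,V_2,\ldots$ be iid uniform on $(0,1)$, and let $q^\nu_+$ be the quantile function of $\nu$. The marks, and their limits as $n\to\infty$, are
\begin{equation}\label{eq:marks}
z_h=\frac{q^\nu_+\big(\nu[nb,\infty)+V_h\,\nu[n\gamma,nb)\big)}{na},\qquad
\tilde z_h=\frac{\big(b^{-\alpha}+V_h(\gamma^{-\alpha}-b^{-\alpha})\big)^{-1/\alpha}}{a}.
\end{equation}
Thus $naz_h$ has the normalized law of $\nu$ on $[n\gamma,nb)$. Jumps in disjoint size ranges are independent, so \eqref{eq:Mlaw} gives
\begin{equation}\label{eq:reduce}
\P(A_n)=e^{-n\nu[nb,\infty)}\,\P(M\ge1),
\end{equation}
where $M$ is built from $\Xi_n$ and $r\sim\mathrm{Poisson}(\lambda_n)$ marks. We treat the cases $r<l^*$, $r=l^*$ and $r>l^*$ separately, and denote their probabilities by $p_n^<$, $p_n^=$ and $p_n^>$. In the middle case we use the control variate
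\begin{equation}\label{eq:cv}
\tilde Y=\I\{\tilde z_1+\cdots+\tilde z_{l^*}\ge1\},\qquad c_*=\E\tilde Y.
\end{equation}
Each $\tilde z_h$ has a positive density on $(\gamma/a,b/a)$, and $l^*b>a$ by Assumption~\ref{as:ab}. Hence $c_*>0$. This constant depends only on $(\alpha,a,b,\gamma)$, and we treat it as given; Remark~\ref{rem:cstar} describes a variant that does not use it.

\subsection{Estimators $Z$}\label{sec:Z}

Let $Y^*\in\{0,1\}$ be a random variable that we cannot evaluate. Suppose that we have an initial guess $Y_0\in\{0,1\}$ and can compute successive \emph{verdicts} $D_1,D_2,\ldots\in\{0,1,*\}$, where $*$ means ``undecided''. Let $T_k\ge1$ be the cost of computing $D_k$ after $D_1,\ldots,D_{k-1}$. Set $\pi_1=1$ and, for $k\ge1$,
\[
(Y_k,\pi_{k+1})=\begin{cases}(Y_{k-1},\,2^{-1/2}\pi_k)&\text{if }D_k=*,\\(D_k,\,2^{-3/2}\pi_k)&\text{otherwise.}\end{cases}
\]
With $U$ uniform on $(0,1)$ and independent of everything else, define
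\begin{equation}\label{eq:Z}
Z=Y_0+\sum_{k\ge1}\frac{Y_k-Y_{k-1}}{\pi_k}\,\I\{U\le\pi_k\}.
\end{equation}
Since $\pi_k$ is known before $D_k$ is computed, the computation stops at the first $k$ with $\pi_k<U$.

\begin{proposition}\label{prop:Z}
Suppose that for some $C_0,c_0,H>0$ and all $k\ge1$,
\begin{equation}\label{eq:cond}
\P(D_k=*)\le C_02^{-2k/3},\qquad\P(D_k=1-Y^*)\le C_0e^{-c_0k^2},\qquad\|T_k\|_6\le Hk^52^k.
\end{equation}
Then $\E Z=\E Y^*$, the expected cost of $Z$ is at most $CH$, and
\begin{equation}\label{eq:Zmom}
\E|Z-Y_0|^{11/5}\le C,\qquad\E(Z-Y_0)^2\le C\,\P(D_k=1-Y_0\text{ for some }k)^{1/11}.
\end{equation}
The constant $C$ depends only on $C_0$ and $c_0$.
\end{proposition}

The proof is in Section~\ref{sec:pfZ}.

\subsection{Approximation of the Increments}\label{sec:incr}

Let $q$ be the quantile function of a measure $\mu$ on $(0,\infty)$ with $\int(y\wedge y^2)\,\mu(dy)<\infty$. Let $N$ be a unit-rate Poisson process on $(0,\infty)$, and let $\tilde N$ be $N$ minus Lebesgue measure. This section approximates
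\[
\zeta=\int_0^\infty q\,d\tilde N,
\]
the centered infinitely divisible variable with L\'evy measure $\mu$ and no Gaussian part.

\medskip\noindent\textbf{Partitions.}
For $j\ge0$, call $(2^j,2^{j+1}]$ the $j$-th \emph{block}. We partition each block into \emph{pieces} with integer endpoints. A piece is either a \emph{resolved cell} $(i,i+1]$ or a \emph{bin}. The \emph{width} of a bin $(u,v]$ is $q(u)-q(v)$. Initially the whole block is one bin.

A \emph{split} does nothing if no bin has positive width. Otherwise it takes the leftmost bin $(u,v]$ of maximal width and computes
\begin{equation}\label{eq:split}
y=\tfrac12\big(q(u)+q(v)\big),\qquad i=\lfloor\mu[y,\infty)\rfloor.
\end{equation}
By \eqref{eq:quantile}, $q(i)\ge y>q(i+1)$ and $u\le i<v$. The bin is replaced by the resolved cell $(i,i+1]$ and by those of the bins $(u,i]$ and $(i+1,v]$ that are nonempty. We call $y$ the \emph{value} of the split.

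Let $\mathcal P_{j,k}$ be the partition of block $j$ after $2^k$ splits. It is deterministic and has at most $2^{k+2}$ pieces. Let $w_{j,k}$ be the maximal width of its bins, with $w_{j,k}=0$ if there are none.

\medskip\noindent\textbf{Coupling with Gaussians.}
At level $k$ we will sample counts in the blocks $j<k^2$ and replace all later blocks by one Gaussian. Block $j$ is therefore \emph{opened} at level $k(j)=\lfloor\sqrt j\rfloor+1$, and its counts must then be close to the Gaussian they replace. For an integer $m\ge1$, let $\phi_m$ be the normal density with mean and variance $m$, and let $f_m(x)=\P(\mathrm{Poisson}(m)=\lfloor x\rfloor)$. Algorithm~\ref{alg:couple} is the modified rejection coupling of Gerber and Lee \cite{GL} for these two densities. Lemma~\ref{lem:couple} shows that it maps a standard normal to a Poisson variable with mean $m$.

\begin{algorithm}[H]
\caption{A Poisson$(m)$ count coupled to a standard normal $G$}\label{alg:couple}
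\begin{algorithmic}[1]
\State Set $x=m+\sqrt m\,G$ and $g_m=\min\{f_m,(1-m^{-1/2})\phi_m\}$
\State With probability $g_m(x)/\phi_m(x)$, \textbf{return} $\lfloor x\rfloor$
\Loop
\State Draw $x'$ from $f_m$; with probability $1-g_m(x')/f_m(x')$, \textbf{return} $\lfloor x'\rfloor$
\EndLoop
\end{algorithmic}
\end{algorithm}

We realize $N$ as follows. Independently for each $j\ge0$ and each piece $I\in\mathcal P_{j,k(j)}$, take a standard normal $G_I$, obtain $N(I)$ from Algorithm~\ref{alg:couple} with $m=|I|$, and place $N(I)$ independent uniform points in $I$. On $(0,1]$, take an independent Poisson process.

\medskip\noindent\textbf{The approximations.}
For $k\ge1$, define a function $q_k\le q$ by using the partition $\mathcal P_{j,k\vee k(j)}$ on block $j$. Set $q_k=q(v)$ on each bin $(u,v]$, and $q_k=q$ on the resolved cells and on $(0,1]$. Write $\sigma_I(g)=(\int_Ig^2)^{1/2}$, and put
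\begin{align}
\zeta_k&=\int_{(0,2^{k^2}]}q_k\,d\tilde N+R_k,&R_k&=\sum_{j\ge k^2}\ \sum_{I\in\mathcal P_{j,k(j)}}\sigma_I(q)\,G_I,\label{eq:zetak}\\
e_k&=\sum_{j<k^2}2^{j/2}w_{j,k}+2^{1-k}\sqrt{W_k},&W_k&=\int_{2^{k^2-1}}^\infty q^2.\label{eq:ek}
\end{align}
The variable $R_k$, defined also for $k=0$, is centered normal with variance $\int_{2^{k^2}}^\infty q^2$. The number $e_k$ is deterministic and will serve as the error scale.

The sequence $(\zeta_k)$ is sampled one level at a time. First draw $R_0$ and the points in $(0,1]$. At level $k$, do the following.
\begin{enumerate}[$(a)$]
\item In each block $j<(k-1)^2$, continue splitting until $\mathcal P_{j,k}$ is reached. Divide the count of each split bin among its parts by binomial draws.
\item For $(k-1)^2\le j<k^2$, compute $\mathcal P_{j,k}$. Draw the variables $G_I$ of these blocks and $R_k$, conditionally on $\sum_I\sigma_I(q)G_I+R_k=R_{k-1}$. Then obtain the counts from Algorithm~\ref{alg:couple}.
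\item Place the points in all newly resolved cells.
\end{enumerate}
Earlier levels involve the unopened blocks only through $R_{k-1}$, so this procedure has the correct joint law. Step $(b)$ conditions independent normals on one linear combination, which takes time linear in their number.

\begin{proposition}\label{prop:incr}
There are absolute constants $C,c$ such that, for every $k\ge1$:
\begin{enumerate}[$(i)$]
\item $\P(|\zeta-\zeta_k|>3k^2e_k)\le Ce^{-ck^2}$;
\item $\E|\zeta|$ and $\E|\zeta_k|$ are at most $2\int_0^1q+(\int_1^\infty q^2)^{1/2}$;
\item the cost of computing $\zeta_1,\ldots,\zeta_k$ and $e_1,\ldots,e_k$ has $L^6$ norm at most $Ck^32^k$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:pfincr}.

\subsection{Construction of $D_k$}\label{sec:verdict}

Let $\Xi$ be a L\'evy process with finite mean, Gaussian coefficient $\varsigma$, and L\'evy measure $\mu$ with quantile functions $q_\pm$. We measure its size by
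\[
\Lambda(\Xi)=|\E\Xi(1)|+\varsigma^2+\int(|y|\wedge y^2)\,\mu(dy).
\]
Take marks as in Section~\ref{sec:sticks}, and let $Y^*=\I\{M\ge1\}$. Given the sticks, realize the increments as
\begin{equation}\label{eq:xi}
\xi_i=\ell_i\E\Xi(1)+\varsigma\sqrt{\ell_i}\,G_i+\zeta^{(i,+)}-\zeta^{(i,-)}.
\end{equation}
Here the $G_i$ are standard normal, $\zeta^{(i,\pm)}$ is the variable of Section~\ref{sec:incr} for the quantile function $q_\pm(\cdot/\ell_i)$, and all these variables are independent. Let $\xi_{i,k}$ be \eqref{eq:xi} with $\zeta^{(i,\pm)}_k$ in place of $\zeta^{(i,\pm)}$, and let
\[
t_{i,k}=3k^2\big(e_k^{(i,+)}+e_k^{(i,-)}\big).
\]

Level $k$ uses the first $k^2$ sticks. On the other sticks we approximate $\Xi$ by a linear drift, with slope $d_k$ and total tolerance $\tau_k$:
\begin{equation}\label{eq:dk}
d_k=\E\Xi(1)-\int_0^{16^k}(q_+-q_-),\qquad v_k=\varsigma^2+\int_{16^k}^\infty(q_+^2+q_-^2),\qquad\tau_k=4^{-k}\sqrt{v_k}.
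\end{equation}
Let $\bar s_k$ be the sum of the marks with $u_h\le\bar\ell_{k^2}$. For $\theta\in\{-1,0,1\}$ put
\[
M_k(\theta)=\sum_{i\le k^2}(\xi_{i,k}+s_i+\theta t_{i,k})^++\bar s_k+d_k^+\bar\ell_{k^2}+\theta\tau_k .
\]
This is nondecreasing in $\theta$. The verdict at level $k$ is
\begin{equation}\label{eq:Dk}
D_k=\begin{cases}1&\text{if }M_k(-1)\ge1,\\0&\text{if }M_k(1)<1,\\ *&\text{otherwise.}\end{cases}
\end{equation}
A stick that first enters at level $k$ is run through levels $1,\ldots,k$ of Section~\ref{sec:incr} at that time.

\begin{proposition}\label{prop:verdict}
Suppose that $\Lambda(\Xi)\le\bar\Lambda$ and $\|r\|_6\le\bar\Lambda$. The following hold with constants depending only on $\bar\Lambda$.
\begin{enumerate}[$(i)$]
\item The verdicts \eqref{eq:Dk} satisfy \eqref{eq:cond}.
\item If all marks are nonnegative, then
\[
\E\Big|M-\sum_{h\le r}z_h\Big|\le C\sqrt{\Lambda(\Xi)},\qquad\E\Big|M_k(0)-\sum_{h\le r}z_h\Big|\le C\,16^k\sqrt{\Lambda(\Xi)}.
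\]
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:pfverdict}.

\subsection{Efficiency and Computational Complexity}\label{sec:main}

Algorithm~\ref{alg:main} applies \eqref{eq:Z} and \eqref{eq:Dk} to $\Xi=\Xi_n$ and the marks \eqref{eq:marks}, once for each of the three cases. In the case $r<l^*$ even a rare wrong verdict would be too damaging. We therefore ignore the early levels, and offset the extra cost by running this case only occasionally.

\begin{algorithm}[H]
\caption{Estimation of $\P(A_n)$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $r=l^*$, draw the marks, and compute $Z^=$ with $Y_0=\tilde Y$
\State Draw $r\sim\mathrm{Poisson}(\lambda_n)$ given $r>l^*$, draw the marks, and compute $Z^>$ with $Y_0=0$
\State Draw $\chi\sim\mathrm{Bernoulli}(n^{-2})$ and set $k_0=\lceil\log_2n\rceil$
\If{$\chi=1$}
\State Draw $r\sim\mathrm{Poisson}(\lambda_n)$ given $r<l^*$, and draw the marks
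\State Compute $Z^<$ with $Y_0=0$ from the shifted verdicts $(D_{k_0+k})_{k\ge1}$
\EndIf
\State \textbf{return} $L_n=e^{-n\nu[nb,\infty)}\big[\,p_n^=(c_*+Z^=-\tilde Y)+p_n^>Z^>+p_n^<\,n^2\chi Z^<\,\big]$
\end{algorithmic}
\end{algorithm}
\noindent If $\lambda_n=0$, which happens for at most finitely many $n$, the first two steps and the first two terms are omitted.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:rv} and~\ref{as:ab} hold, and let $\gamma\in(0,\bar\gamma]$. Then Algorithm~\ref{alg:main} has finite variance for every $n$ and is \textbf{unbiased with vanishing relative error}:
\[
\E L_n=\P(A_n)\quad\text{for all }n\ge1,\qquad\lim_{n\to\infty}\frac{\operatorname{Var}(L_n)}{\P(A_n)^2}=0.
\]
Moreover, its \textbf{expected running time is bounded uniformly in $n$}.
\end{theorem}

The proof is in Section~\ref{sec:pfmain}.

\begin{remark}
Consider a L\'evy measure with $\nu\{|y|\ge\epsilon\}\asymp\epsilon^{-\beta}$ as $\epsilon\downarrow0$. With the parameters prescribed in \cite[Section 3.6]{WR}, level $m$ of the algorithm there is reached with probability at least $2^{-m/2}$. It involves at least a constant times $2^{m\beta/(2-\beta)}$ jumps on average. If jumps are drawn one at a time, the expected cost is therefore infinite for every $n$ once $\beta\ge2/3$. Algorithm~\ref{alg:main} attains a fixed relative accuracy at cost $O(1)$ for every $\beta\in[0,2]$.
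\end{remark}

\begin{remark}\label{rem:cstar}
If $\tilde Y$ and $c_*$ are both replaced by $0$, no precomputed constant is needed. By \eqref{eq:Zmom} and the proof below, the resulting estimator is unbiased and strongly efficient, and its expected cost is still bounded. If $a/b\in\mathbb Z$, then $c_*=0$. Unbiasedness and the cost bound remain true in that case, but we make no claim about the relative error.
\end{remark}

\section{Concentration of the Law of $\zeta$}\label{sec:conc}

We keep the setting of Section~\ref{sec:incr}. The law of $\zeta$ may be singular or have atoms, so no bound like \eqref{eq:lip} is available. We only need to control its concentration at the particular scale $e_k$, and the splitting rule makes this possible.

\begin{lemma}\label{lem:split}
Let $K=2^k$, and suppose that $w=w_{j,k}>0$. Then $\mathcal P_{j,k}$ has $K$ resolved cells, and:
\begin{enumerate}[$(i)$]
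\item $q(2^j)\ge Kw/2$;
\item a closed interval of length $w/4$ meets the images under $q$ of at most three of these cells.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal width never increases, so each of the $K$ splits acted on a bin of width at least $w$. Consider a split with value $y$ and cell $(i,i+1]$, and a later split of a bin $(u',v']$ with value $y'$. This bin is disjoint from $(i,i+1]$. Hence either $q(v')\ge q(i)\ge y$, or $q(u')\le q(i+1)<y$. Since $y'$ is the midpoint of $[q(v'),q(u')]$, we get $|y-y'|\ge w/2$ in both cases.

List the cells from left to right as $(i_s,i_s+1]$, $1\le s\le K$, with values $y_s$. Because $q(i_s)\ge y_s>q(i_s+1)$, the $y_s$ decrease, with gaps at least $w/2$. Also $y_K\ge w/2$ by \eqref{eq:split}. Thus $q(2^j)\ge y_1\ge Kw/2$, which is $(i)$.

Now take $s_1<s_2<s_3<s_4$. On cell $s_1$ we have $q\ge y_{s_2}$, and on cell $s_4$ we have $q<y_{s_3}$. An interval meeting both images contains $[y_{s_3},y_{s_2}]$, so its length is at least $w/2$. This proves $(ii)$.
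\end{proof}

\begin{theorem}\label{thm:conc}
There is an absolute constant $C$ such that, for every $\mu$ and every $k\ge1$,
\[
\Q(\zeta;e_k)\le Ck^22^{-3k/4}.
\]
\end{theorem}

\begin{proof}
Put $K=2^k$; we may assume $K\ge8$. By subadditivity, it suffices to show that $\Q(\zeta;e)\le CK^{-3/4}$ whenever $e>0$ is one of the $k^2+1$ summands in \eqref{eq:ek}.

First let $e=2^{j/2}w$ with $w=w_{j,k}>0$. Up to a constant, the resolved cells of $\mathcal P_{j,k}$ contribute to $\zeta$ an independent summand $\vartheta_1+\cdots+\vartheta_{N'}$. Here $N'$ is Poisson with mean $K$, and the $\vartheta_s$ are iid values of $q$ at a uniform point of the union of these cells. Lemma~\ref{lem:split}$(ii)$ gives $\Q(\vartheta_1;w/4)\le3/K$. Also $\P(N'<K/2)\le e^{-K/8}$. Conditioning on $N'$ and applying Result~\ref{res:kesten}, we get $\Q(\zeta;w/4)\le CK^{-3/2}$. Hence
\[
\Q(\zeta;e)\le C2^{j/2}K^{-3/2},
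\]
which suffices when $2^j\le K^{3/2}$. When $2^j>K^{3/2}$, we use Lemma~\ref{lem:split}$(i)$ instead. It gives $q\ge Kw/2$ on $(0,2^j]$, so
\[
\int_0^\infty\Big(1\wedge\frac{q^2}{e^2}\Big)\ge\min\{2^j,K^2/4\}\ge K^{3/2}/4.
\]
Result~\ref{res:esseen} now yields $\Q(\zeta;e)\le CK^{-3/4}$.

Finally let $e=2^{1-k}\sqrt{W_k}$, and put $m=2^{k^2-1}$. If $q(m)\ge e$, then $\int(1\wedge q^2/e^2)\ge m\ge4^{k-1}$. If $q(m)<e$, the same integral is at least $W_k/e^2=4^{k-1}$. In both cases Result~\ref{res:esseen} gives $\Q(\zeta;e)\le C/K$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:Z}}\label{sec:pfZ}

\begin{proof}
Let $b_k$ be the number of $i<k$ with $D_i\ne*$, so that $\pi_k=2^{-(k-1)/2-b_k}$.

\medskip\noindent\textbf{Mean and moments.}
Let $K_1$ be the last index with $D_k=1-Y^*$, or $0$ if there is none. Let $K_2$ be the first index $k>K_1$ with $D_k\ne*$. By \eqref{eq:cond},
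\[
\P(K_1\ge k)\le Ce^{-ck^2},\qquad\P(K_2>k)\le\P(K_1\ge k)+\P(D_k=*)\le C2^{-2k/3}.
\]
In particular both are finite almost surely. We have $Y_k=Y^*$ for $k\ge K_2$, so the sum in \eqref{eq:Z} ends at $K_2$. Averaging over $U$ alone, with expectation $\E_U$, gives $\E_UZ=Y_{K_2}=Y^*$.

Let $p=11/5$. Minkowski's inequality and $\pi_{k+1}\le2^{-1/2}\pi_k$ give
\[
\E_U|Z-Y_0|^p\le\Big(\sum_{k\le K_2}\pi_k^{1/p-1}\Big)^p\le C\pi_{K_2}^{-6/5}\le C\,2^{3K_2/5+6K_1/5}.
\]
The last step uses $b_{K_2}\le K_1$, which holds because all verdicts strictly between $K_1$ and $K_2$ are $*$. By H\"older's inequality,
\[
\E|Z-Y_0|^p\le C\big(\E2^{33K_2/50}\big)^{10/11}\big(\E2^{66K_1/5}\big)^{1/11}\le C,
\]
since $33/50<2/3$. Thus $Z$ is integrable and $\E Z=\E Y^*$. Moreover $Z=Y_0$ unless some verdict equals $1-Y_0$. H\"older's inequality with exponents $11/10$ and $11$ then gives the second bound in \eqref{eq:Zmom}.

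\medskip\noindent\textbf{Cost.}
If $i$ is the last index below $k$ with $D_i=*$, then $b_k\ge k-1-i$. If there is no such index, then $b_k=k-1$. Therefore
\[
\E2^{-6b_k/5}\le\E2^{-b_k}\le2^{-(k-1)}+\sum_{i<k}C_02^{-2i/3}2^{-(k-1-i)}\le C2^{-2k/3},
\]
and so $\|\pi_k\|_{6/5}\le C2^{-k/2-5k/9}=C2^{-19k/18}$. Level $k$ is computed exactly when $U\le\pi_k$. The expected cost is thus at most a constant times
\[
\sum_k\E[\pi_kT_k]\le\sum_k\|\pi_k\|_{6/5}\|T_k\|_6\le CH\sum_kk^52^{-k/18}\le CH.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:incr}}\label{sec:pfincr}

We begin with the properties of the coupling.

\begin{lemma}\label{lem:couple}
If $G$ is standard normal, the output $N_m$ of Algorithm~\ref{alg:couple} is Poisson with mean $m$, and
\[
\E(N_m-m-\sqrt m\,G)^2\le Cm^{3/4}.
\]
Given $G$, the expected running time is at most $C(1+|G|^3)$. The constants are absolute.
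\end{lemma}

\begin{proof}
The point accepted in line 2 has subprobability density $g_m$. The loop is entered with probability $1-\int g_m$, and the point it accepts has density proportional to $f_m-g_m$. Overall the accepted point has density $f_m$, so $N_m$ is Poisson. Each pass through the loop succeeds with probability $1-\int g_m\ge m^{-1/2}$.

For $x=m+\sqrt m\,G$ we claim that
\begin{equation}\label{eq:stirling}
f_m(x)/\phi_m(x)\ge1-C(1+|G|^3)/\sqrt m .
\end{equation}
For large $C$, the right side is negative unless $m$ is large and $|G|\le m^{1/6}$. In that range write $\lfloor x\rfloor=m(1+u)$, so that $\sqrt m\,u=G+O(m^{-1/2})$. Stirling's formula gives
\begin{align*}
\log f_m(x)&=-\tfrac12\log\big(2\pi m(1+u)\big)-m\big[(1+u)\log(1+u)-u\big]+O(1/m)\\
&=-\tfrac12\log(2\pi m)-\tfrac12G^2+O\big((1+|G|^3)/\sqrt m\big),
\end{align*}
which proves \eqref{eq:stirling}.

Given $G$, the loop is therefore entered with probability at most $C(1+|G|^3)/\sqrt m$. It then takes at most $\sqrt m$ passes on average, which proves the bound on the running time. Let $\delta=N_m-m-\sqrt m\,G$. We have $|\delta|\le1$ unless the loop is entered, and $\E\delta^4\le Cm^2$. By Cauchy--Schwarz, $\E\delta^2\le1+Cm\cdot m^{-1/4}$.
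\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incr}]
\textbf{Part $(i)$.} Monotonicity of $q$ gives
\begin{equation}\label{eq:tailsum}
\sum_{j\ge k^2}2^jq(2^j)^2\le2W_k .
\end{equation}
For $j\ge k^2$ we have $k(j)\ge k+1$, so $w_{j,k(j)}\le2^{-k}q(2^j)$ by Lemma~\ref{lem:split}$(i)$. On block $j$ we have $0\le q-q_k\le w_{j,k\vee k(j)}$. Together with \eqref{eq:ek} and \eqref{eq:tailsum}, this yields
\begin{equation}\label{eq:qerr}
\int(q-q_k)^2\le\sum_{j\ge0}2^jw_{j,k\vee k(j)}^2\le e_k^2,\qquad\sup(q-q_k)\le e_k .
\end{equation}
If $e_k=0$, then $q_k=q$ and $q$ vanishes on the unopened blocks, so $\zeta_k=\zeta$. Assume $e_k>0$, and write $\zeta-\zeta_k=S_1+S_2+S_3$, where
\[
S_1=\int(q-q_k)\,d\tilde N,\qquad S_2=\sum_I\big(\sigma_I(q_k)-\sigma_I(q)\big)G_I,\qquad
S_3=\sum_I\Big(\int_Iq_k\,d\tilde N-\sigma_I(q_k)G_I\Big).
\]
The sums run over $I\in\mathcal P_{j,k(j)}$ with $j\ge k^2$. It suffices to show that each $|S_i|$ exceeds $k^2e_k$ with probability at most $Ce^{-ck^2}$.

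The exponential formula for Poisson integrals, \eqref{eq:qerr}, and the inequality $e^x-1-x\le x^2$ for $|x|\le1$ give $\log\E\exp(\pm S_1/e_k)\le1$. This settles $S_1$. The variable $S_2$ is centered normal. Its variance is at most $\int(q-q_k)^2\le e_k^2$ by the triangle inequality in each $L^2(I)$, which settles $S_2$.

The terms of $S_3$ are independent and centered. If $I=(u,v]$ is a bin of block $j$, its term is $q(v)\big(N(I)-|I|-\sqrt{|I|}\,G_I\big)$. By Lemma~\ref{lem:couple}, this has second moment at most $Cq(2^j)^2|I|^{3/4}$. If $I$ is a resolved cell, the second moment is at most $4\sigma_I(q)^2\le4q(2^j)^2$, so the same bound holds. By H\"older's inequality,
\[
\sum_{I\in\mathcal P_{j,k(j)}}|I|^{3/4}\le2^{(k(j)+2)/4}\,2^{3j/4}.
\]
For $j\ge k^2$ we have $k(j)-j\le1+\sqrt j-j\le1+k-k^2$. Using \eqref{eq:tailsum} and $W_k\le4^ke_k^2$, we obtain
\[
\E S_3^2\le C\sum_{j\ge k^2}2^jq(2^j)^2\,2^{(k(j)-j)/4}\le C\,2^{(k-k^2)/4}\,4^k\,e_k^2 .
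\]
Chebyshev's inequality settles $S_3$.

\medskip\noindent\textbf{Part $(ii)$.} In both $\zeta$ and $\zeta_k$, the contribution of $(0,1]$ has $L^1$ norm at most $2\int_0^1q$. The rest is centered with variance at most $\int_1^\infty q^2$. For $\zeta_k$ this holds because $0\le q_k\le q$ and $R_k$ is independent of the opened blocks.

\medskip\noindent\textbf{Part $(iii)$.} Level $k$ performs at most $2^k$ splits in each of $k^2$ blocks. If the bins are kept in a heap, each split takes $O(k)$ operations. Each of the $O(k^22^k)$ pieces needs a bounded number of queries and random variates. In addition, a piece of a newly opened block costs $C(1+|G_I|^3)$, and a newly resolved cell costs $CN(I)$. The partitions are deterministic, so $G_I$ is standard normal, and $N(I)$ is Poisson$(1)$ for a cell. By Minkowski's inequality, the cost of level $k$ has $L^6$ norm at most $Ck^32^k$. Summing over levels, and adding the initial step, finishes the proof.
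\end{proof}

\subsection{Proof of Proposition~\ref{prop:verdict}}\label{sec:pfverdict}

\begin{proof}
Let $\mathcal G$ be generated by the sticks, the marks and the $u_h$. Given $\mathcal G$, the $\xi_i$ are independent, while $s_i$ and $t_{i,k}$ are constants. We abbreviate $\bar\ell=\bar\ell_{k^2}$.

\medskip\noindent\textbf{Step 1: first moments and part $(ii)$.}
Let $q$ be a quantile function with $\int(q\wedge q^2)\le\lambda\le\bar\Lambda$. Separating $\{q>1\}$ from $\{q\le1\}$ gives $q(1)\le\int_0^1q\le\lambda+\sqrt\lambda$. Also $\int_1^\infty q^2\le(1\vee q(1))\lambda$. Hence
\[
\int_0^1q+\Big(\int_1^\infty q^2\Big)^{1/2}\le C\sqrt\lambda .
\]
Apply this to $q_\pm(\cdot/\ell_i)$ with $\lambda=\ell_i\Lambda(\Xi)$, and use Proposition~\ref{prop:incr}$(ii)$. This gives
\begin{equation}\label{eq:first}
\E\big[\,|\xi_i|+|\xi_{i,k}|\ \big|\ \mathcal G\big]\le C\sqrt{\ell_i\Lambda(\Xi)} .
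\end{equation}
Applying it to $q_\pm$, and using $\int_0^{16^k}q_\pm\le16^k\int_0^1q_\pm$, gives
\begin{equation}\label{eq:dbound}
|d_k|\le C16^k\sqrt{\Lambda(\Xi)},\qquad\tau_k\le C4^{-k}.
\end{equation}
For $s\ge0$ we have $|(x+s)^+-s|\le|x|$. With nonnegative marks, therefore,
\[
\Big|M-\sum_hz_h\Big|\le\sum_{i\ge1}|\xi_i|,\qquad\Big|M_k(0)-\sum_hz_h\Big|\le\sum_{i\le k^2}|\xi_{i,k}|+|d_k| .
\]
Part $(ii)$ follows, since $\sum_i\E\sqrt{\ell_i}=2$.

\medskip\noindent\textbf{Step 2: wrong verdicts.}
Let $\mathcal E_k$ be the event that the following three statements hold:
\begin{enumerate}[$(a)$]
\item $|\xi_{i,k}-\xi_i|\le t_{i,k}$ for all $i\le k^2$;
\item no mark lies on a stick $i>k^2$;
\item $\big|\sum_{i>k^2}\xi_i^+-d_k^+\bar\ell\,\big|\le\tau_k$.
\end{enumerate}
On $\mathcal E_k$ we have $M_k(-1)\le M\le M_k(1)$, so $D_k\ne1-Y^*$. By Proposition~\ref{prop:incr}$(i)$, statement $(a)$ fails with probability at most $Ck^2e^{-ck^2}$. Statement $(b)$ fails with probability at most $2^{-k^2}\E r$.

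For $(c)$, let $N^{(i,\pm)}$ be the Poisson processes behind $\zeta^{(i,\pm)}$. The probability that some $N^{(i,\pm)}$ with $i>k^2$ has a point in $(0,16^k\ell_i]$ is at most $2\cdot16^k\,2^{-k^2}$. If there is no such point, then $\xi_i=d_k\ell_i+\omega_i$ for all $i>k^2$. Here $\omega_i$ consists of the Gaussian term of \eqref{eq:xi} and the compensated integrals over $(16^k\ell_i,\infty)$. Given $\mathcal G$, it is centered with variance $v_k\ell_i$. The left side of $(c)$ is then at most $\sum_{i>k^2}|\omega_i|$, and
\[
\E\sum_{i>k^2}|\omega_i|\le\sqrt{v_k}\sum_{i>k^2}(2/3)^i=2\cdot4^k(2/3)^{k^2}\tau_k .
\]
If $\tau_k=0$, all $\omega_i$ vanish. Otherwise we apply Markov's inequality. Altogether,
\begin{equation}\label{eq:good}
\P(D_k=1-Y^*)\le\P(\mathcal E_k^c)\le Ce^{-ck^2}.
\end{equation}

\medskip\noindent\textbf{Step 3: undecided verdicts.}
Define
\[
F(\theta)=\sum_{i\le k^2}(\xi_i+s_i+\theta t_{i,k})^++d_k^+\bar\ell .
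\]
On $\mathcal E_k\cap\{D_k=*\}$ we have $F(-2)-\tau_k<1\le F(2)+\tau_k$. Hence one of the following occurs:
\begin{equation}\label{eq:three}
F(-2)<1+\tau_k\le F(0),\qquad F(0)<1-\tau_k\le F(2),\qquad1-\tau_k\le F(0)<1+\tau_k .
\end{equation}

To bound the first two events, pass from $F(\theta)$ to $F(\theta+2)$ by changing one summand at a time. If the threshold is crossed when summand $i$ is changed, then
\[
(\xi_i+s_i+\theta t_{i,k})^+<y\le(\xi_i+s_i+(\theta+2)t_{i,k})^+
\]
for a number $y$ determined by $\mathcal G$ and the other increments. This forces $y>0$, and so confines $\xi_i$ to a half-open interval of length $2t_{i,k}$. Given $\mathcal G$, Theorem~\ref{thm:conc} bounds the probability of this by
\[
\Q(\xi_i;2t_{i,k})\le6k^2\sum_\pm\Q\big(\zeta^{(i,\pm)};e_k^{(i,\pm)}\big)\le Ck^42^{-3k/4}.
\]
Summing over $i\le k^2$, the first two events have probability at most $Ck^62^{-3k/4}$.

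The third event is empty if $\tau_k=0$, so assume $\tau_k>0$. Call a stick $i\le k^2$ \emph{long} if $\ell_i\ge4^{-k}$, and \emph{short} otherwise. We have
\[
\frac{\varsigma^2}{\tau_k^2}+\sum_\pm\int_0^\infty\Big(1\wedge\frac{q_\pm^2}{\tau_k^2}\Big)\ge16^k.
\]
Indeed, this is clear if $q_+(16^k)\vee q_-(16^k)\ge\tau_k$, and otherwise the left side is at least $v_k/\tau_k^2=16^k$. By Result~\ref{res:esseen}, given $\mathcal G$, every long stick satisfies
\[
\Q(\xi_i;2\tau_k)\le C(16^k\ell_i)^{-1/2}\le C2^{-k}.
\]
If the third event occurs and $\xi_i+s_i>0$, then $\xi_i$ lies in an interval of length $2\tau_k$ determined by $\mathcal G$ and the other increments. The probability that this happens for some long stick is at most $Ck^22^{-k}$.

In the remaining case, all long sticks contribute zero to $F(0)$. Then either a short stick carries a mark, which has probability at most $k^24^{-k}\E r$, or
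\[
\sum_{i\text{ short}}|\xi_i|+d_k^+\bar\ell+\tau_k\ge1 .
\]
By \eqref{eq:first}, \eqref{eq:dbound} and Markov's inequality, the latter has probability at most $C(k^22^{-k}+16^k2^{-k^2}+4^{-k})$. Adding these bounds and \eqref{eq:good}, we obtain
\[
\P(D_k=*)\le Ck^62^{-3k/4}\le C2^{-2k/3}.
\]

\medskip\noindent\textbf{Step 4: cost.}
Level $k$ involves $2k^2$ variables $\zeta^{(i,\pm)}$, each run to level at most $k$. Proposition~\ref{prop:incr}$(iii)$ applies to each of them given the sticks. Locating the marks takes $O(rk^2)$ operations. Hence $\|T_k\|_6\le Ck^52^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

We first show that the truncated process is small.

\begin{lemma}\label{lem:small}
Under Assumption~\ref{as:rv}, $\Lambda(\Xi_n)$ is finite for every $n$ and tends to zero. For all large $n$,
\[
\P\Big(\sup_{t\le1}\Xi_n(t)\ge\Delta/a\Big)\le n^{-\kappa\Delta/(2\gamma)}.
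\]
\end{lemma}

\begin{proof}
Since $\E|X(1)|<\infty$, we have $\int(|y|\wedge y^2)\,\nu(dy)<\infty$. Since $\E X(1)=0$,
\[
\Lambda(\Xi_n)\le\frac1a\int_{[n\gamma,\infty)}y\,\nu(dy)+\frac{\sigma^2}{na^2}+\frac1a\int\Big(|y|\wedge\frac{y^2}{na}\Big)\nu(dy).
\]
This tends to zero by dominated convergence.

Let $\theta_n=\kappa\log n/(n\gamma)$ and $\Psi_n=\log\E\exp(\theta_nX^{<n\gamma}(1))$. The mean of $X^{<n\gamma}(1)$ is nonpositive, and $e^{\theta_ny}\le n^\kappa$ for $y<n\gamma$. Therefore
\[
\Psi_n\le\frac{\sigma^2\theta_n^2}{2}+\int_{(-\infty,0)}\big(\theta_n|y|\wedge\theta_n^2y^2\big)\nu(dy)+\theta_n^2\,n^\kappa\int_{(0,n\gamma)}y^2\,\nu(dy).
\]
The first two terms are $o(\theta_n)$, the second by dominated convergence. Choose $\alpha_0\in(1+\kappa,\alpha\wedge2)$. Then $\int_{[1,\infty)}y^{\alpha_0}\nu(dy)<\infty$, so the last integral is $O(n^{2-\alpha_0})$. The third term is thus $O(\theta_nn^{1+\kappa-\alpha_0}\log n)=o(\theta_n)$.

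Hence $\Psi_n^+\le\theta_n\Delta/2$ for large $n$. Doob's inequality for the martingale $\exp(\theta_nX^{<n\gamma}(t)-t\Psi_n)$ gives
\[
\P\Big(\sup_{t\le n}X^{<n\gamma}(t)\ge n\Delta\Big)\le\exp(-n\theta_n\Delta+n\Psi_n^+)\le n^{-\kappa\Delta/(2\gamma)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sequence $\lambda_n$ is regularly varying with index $1-\alpha<0$. It follows that
\begin{equation}\label{eq:pn}
p_n^=\sim\lambda_n^{l^*}/l^*!,\qquad p_n^>=o(p_n^=),\qquad n^{-\alpha l^*}=o(p_n^=),\qquad n\nu[nb,\infty)\to0 .
\end{equation}
For $i\ge0$ we have $\P(r=l^*+1+i\mid r>l^*)\le\lambda_n^i/i!$. So in all three cases $\|r\|_6$ is bounded uniformly in $n$, and $r$ and the marks can be drawn, using sequential search for $r$, at bounded expected cost. By Lemma~\ref{lem:small}, Proposition~\ref{prop:verdict} holds with constants independent of $n$.

\medskip\noindent\textbf{Unbiasedness and cost.}
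Proposition~\ref{prop:Z} applies to $Z^=$ and $Z^>$ with $H\le C$. The shifted verdicts $(D_{k_0+k})_{k\ge1}$ satisfy the first two conditions in \eqref{eq:cond} with the same constants. The cost of the $k$-th of them, including all the skipped levels when $k=1$, has $L^6$ norm at most
\[
C(k_0+k)^52^{k_0+k}\le C4^{k_0}k^52^k\le Cn^2k^52^k .
\]
So Proposition~\ref{prop:Z} applies to $Z^<$ with $H\le Cn^2$. Since $Z^<$ is computed only with probability $n^{-2}$, the total expected cost is bounded uniformly in $n$.

Each of $Z^=$, $Z^>$, $Z^<$ has finite variance, and its mean is the conditional probability of $\{M\ge1\}$ in its own case. Also $\E\tilde Y=c_*$ and $\E[n^2\chi]=1$, with $\chi$ independent of $Z^<$. Thus $L_n$ has finite variance, and $\E L_n=\P(A_n)$ by \eqref{eq:reduce}.

\medskip\noindent\textbf{Relative error.}
We claim that
\begin{align}
\E(Z^=-\tilde Y)^2&\to0,\label{eq:c1}\\
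\E(Z^>)^2&=O(1),\label{eq:c2}\\
\E(n^2\chi Z^<)^2&=O(n^{-2\alpha l^*}).\label{eq:c3}
\end{align}
Together with \eqref{eq:pn}, these give $L_n/p_n^=\to c_*$ in $L^2$. Since $c_*>0$, we then have $\P(A_n)\sim c_*p_n^=$ and $\operatorname{Var}(L_n)=o(\P(A_n)^2)$, as required. Claim \eqref{eq:c2} is contained in \eqref{eq:Zmom}, so two claims remain.

\medskip\noindent\textbf{Proof of Claim \eqref{eq:c1}.}
Use the same $V_h$ for all $n$. By \eqref{eq:quantile}, for $y>0$ we have $z_h\ge y$ exactly when
\[
\nu[nb,\infty)+V_h\,\nu[n\gamma,nb)\le\nu[nay,\infty).
\]
After division by $\nu[n,\infty)$, the two sides converge to $(a\tilde z_h)^{-\alpha}$ and $(ay)^{-\alpha}$. Hence $z_h\to\tilde z_h$.

By Proposition~\ref{prop:verdict}$(ii)$ and Lemma~\ref{lem:small}, both $M$ and $M_k(0)$, for each fixed $k$, differ from $\sum_{h\le l^*}\tilde z_h$ by a quantity tending to zero in probability. This sum has no atom at $1$. So $\P(Y^*\ne\tilde Y)\to0$, and $\P(\I\{M_k(0)\ge1\}\ne\tilde Y)\to0$ for each $k$. Any verdict $D_k\ne*$ equals $\I\{M_k(0)\ge1\}$. Using this for $k\le k_1$ and \eqref{eq:cond} for $k>k_1$, we get
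\[
\limsup_{n\to\infty}\P(D_k=1-\tilde Y\text{ for some }k)\le\sum_{k>k_1}C_0e^{-c_0k^2}
\]
for every $k_1$. Let $k_1\to\infty$ and apply \eqref{eq:Zmom}.

\medskip\noindent\textbf{Proof of Claim \eqref{eq:c3}.}
When $r<l^*$, the marks are positive and sum to at most $(l^*-1)b/a=1-\Delta/a$. Thus $M\ge1$ implies $\sum_i\xi_i^+\ge\Delta/a$. By Result~\ref{res:sb}, Lemma~\ref{lem:small} and \eqref{eq:cond}, for large $n$,
\[
\P(D_k=1\text{ for some }k>k_0)\le\P(M\ge1)+\sum_{k>k_0}C_0e^{-c_0k^2}\le2n^{-\kappa\Delta/(2\gamma)}.
\]
Here we used $k_0\ge\log_2n$, so the sum decays faster than any power of $n$. Now \eqref{eq:Zmom} and $\gamma\le\bar\gamma$ give
\[
\E(n^2\chi Z^<)^2=n^2\,\E(Z^<)^2\le Cn^{2-\kappa\Delta/(22\gamma)}\le Cn^{-2\alpha l^*}.\qedhere
\]
\end{proof}

\appendix
\section{Barrier Probabilities of Arbitrary L\'evy Processes}\label{sec:app}

Propositions~\ref{prop:Z} and~\ref{prop:verdict} do not use Assumptions~\ref{as:rv} and~\ref{as:ab}. They therefore also apply to a fixed barrier problem for any L\'evy process.

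\begin{theorem}\label{thm:barrier}
Let $X$ be any real L\'evy process, accessed through its drift, its Gaussian coefficient and the queries \eqref{eq:queries}. For all $T,x>0$ there is an estimator $Z$ with finite expected running time such that
\[
\E Z=\P\Big(\sup_{t\le T}X(t)\ge x\Big),\qquad\E|Z|^{11/5}<\infty .
\]
In particular, root mean square error $\varepsilon$ is attained without bias at expected cost $O(\varepsilon^{-2})$.
\end{theorem}

\begin{proof}
Write $X(T\,\cdot)/x=\Xi+J$, where $J$ is the compound Poisson process formed by the jumps of absolute size at least $1$. The process $\Xi$ is independent of $J$ and has bounded jumps, so $\Lambda(\Xi)<\infty$. Take as marks the jumps of $J$ on $[0,1]$; their number is Poisson. By \eqref{eq:Mlaw}, the target probability equals $\P(M\ge1)$. Now apply Propositions~\ref{prop:verdict}$(i)$ and~\ref{prop:Z} with $Y_0=0$. Averaging $O(\varepsilon^{-2})$ independent copies of $Z$ gives the last statement.
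\end{proof}

\end{document}
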